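# On the optimal detection of a low-rank time series in unknown spatially uncorrelated noise: a determinant formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the best performance achievable by any test for detecting the output of an $M\times K$ filter, driven by white Gaussian noise, from $N$ samples corrupted by $M$ independent noises with unknown spectra. The number of sources and the memory of the filter may grow with $M$ and $N$. It is proved that the optimal power at level $\alpha$, averaged over the spatial orientation of the signal, is that of a Gaussian shift of size $\sigma$, where $\sigma^2=-\log\det(I-T)-\operatorname{Tr}T$ and $T$ is an explicit matrix built from the signal autocovariances. This power is approached by polynomial-time tests that do not know the noise spectra. A necessary and sufficient condition for consistent detection follows. The exact minimax power against delocalized filters with $L\to\infty$ taps is also obtained. The critical signal-to-noise ratio is of order $K^{1/2}L^{1/4}(M/N)^{1/2}$, and its sharp constant is given by the minimal $L^2$ norm of an autoconvolution.

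## I. Introduction

Deciding whether $M$ sensors share a weak common component is a basic task in array processing, spectrum sensing and factor analysis. Given $y_0,\dots,y_{N-1}\in\mathbb C^M$, one has to choose between
$$\mathcal H_0: y_n=v_n,\qquad \mathcal H_1: y_n=u_n+v_n,$$
where $u$ is the output of a filter fed by $K$ white sources and $v$ has independent components. For uncalibrated receivers, the noise spectra are unknown and differ between sensors [1], [2].

Rosuel, Vallet, Loubaton and Mestre [1] studied this problem through the spectral coherence matrix, estimated with a smoothing span $B$. They take $K$ fixed, a filter of short memory, $M/B\to c\in(0,1)$ and $B/N\to0$. They show that the largest eigenvalue gives a consistent test when the peak signal-to-noise ratio (SNR) exceeds $\sqrt c$, whereas linear spectral statistics have the same limit under both hypotheses.

### A. Consistency vs optimality

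The threshold $\sqrt{M/B}$ depends on a tuning parameter, so it describes one test and not the problem. It leaves open which signals can be detected at all, with what error probabilities, and at what cost for not knowing the noise.

We answer these questions. If $R_l$ are the autocovariances of the whitened signal, everything is governed by
$$T_N=\frac1M\sum_{|l|<N}(N-|l|)\,R_l\otimes\overline{R_l},\qquad \sigma_N^2=\sum_{k\ge2}\frac{\operatorname{Tr}T_N^k}{k}\in[0,\infty].\tag{1}$$
When $\|T_N\|<1$, the series equals $-\log\det(I-T_N)-\operatorname{Tr}T_N$. Theorem 2 states that the optimal power is $\Phi(\sigma_N-c_\alpha)+o(1)$, and that the noise spectra need not be known to reach it.

Detection thus becomes certain in one of two ways. Either an eigenvalue of $T_N$ reaches 1, which extends the transition of [3], or $\|T_N\|_F$ diverges. The second mechanism decides the worst case for long filters, and Theorem 3 gives the resulting minimax power with its exact constant.

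### B. Related works

The closest results concern temporally white data. Onatski, Moreira and Hallin [4] and Onatski [5] found the power envelope for a fixed number of spikes; see [6] for other priors. Dense alternatives are treated in [7], [8]. The approach of [4], [5] relies on the sufficiency of the sample covariance eigenvalues, which fails under temporal dependence.

For time series, [9], [10] describe coherence statistics under $\mathcal H_0$, and [11] finds the transition of a single lagged autocovariance matrix. Sharp thresholds for a fixed number of spiked Wigner views are given in [12]. We know of no earlier determination of the optimal power in the model of [1].

Our proof combines cycle statistics with a second moment bound. This scheme is Janson's [13], and it was applied to spiked models in [14]. We truncate the second moment as in [15], and our control of crossing terms is in the spirit of [16]. The statistic of Theorem 3 is a debiased portmanteau statistic of the type of [17], with weights chosen by the saddle point method of [18].

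Section II presents the model and Section III the statistics. Section IV approximates the likelihood ratio. Section V contains the optimality results, which Section VI illustrates.

*Notations.* $\|\cdot\|$ is the spectral norm. $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product of matrices, tensors or operators. $\Phi$ is the standard normal distribution function and $c_\alpha=\Phi^{-1}(1-\alpha)$. $J_l$ is the $N\times N$ matrix with ones at the positions $(n+l,n)$. Integrals over frequencies run over $[0,1]$, and limits are taken as $M\to\infty$.

## II. Model and assumptions

All time series are centered, stationary and circular complex Gaussian. Let $H(\nu)=\sum_kH_ke^{-2i\pi\nu k}$ be the $M\times K$ filter and $S_v$ the diagonal noise spectral density, so that $S_y=HH^*+S_v$ under $\mathcal H_1$.

Since the noise level is unknown, a signal cannot be recognized by the average power it adds. We therefore set
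$$S=\Big(1+\tfrac1M\operatorname{Tr}(S_v^{-1}HH^*)\Big)S_v,\qquad \Gamma=S^{-1/2}HH^*S^{-1/2},\qquad d=\tfrac1M\operatorname{Tr}\Gamma,$$
which gives $S_v=(1-d)S$. The spatial orientation of the signal is also unknown, and is represented by a unitary matrix $U$:
$$\mathcal H_0: S_y=S,\qquad \mathcal H_1: S_y=S^{1/2}\big[(1-d)I+U\Gamma U^*\big]S^{1/2}.\tag{2}$$
The laws of the sample are denoted by $\mathbb P_{0,S}$ and $\mathbb P_{1,S}$, the second being averaged over a Haar distributed $U$. In (1), $R_l=\int\Gamma(\nu)e^{2i\pi l\nu}d\nu$.

**Assumption 1.** For a fixed $A>1$, $S$ belongs to the class $\mathcal S(A)$ of diagonal spectral densities whose entries $s_m$, with autocovariances $r_m$, satisfy $s_m\ge1/A$ and $\sum_k(1+|k|)^2|r_m(k)|\le A$.

This is the noise class of [1].

**Assumption 2.** $M\to\infty$ and $M=O(N)$.

**Assumption 3.** With $\rho=\sup_\nu\operatorname{Tr}\Gamma(\nu)$ and $\beta=\frac1M\int(\operatorname{Tr}\Gamma)^2d\nu$, we have $\rho=O(1)$ and $N\beta=o(M)$.

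The first condition bounds the total SNR, as in [1]. The second reads $N\int d^2\to0$: the signal is too weak to be seen on one typical sensor. Nothing else is assumed about the rank or the memory of $\Gamma$.

*Remark 1.* If $\sum_l(1+|l|)^2|\operatorname{Tr}R_l|=o(M)$, then $S$ and $S_v$ satisfy Assumption 1 with asymptotically the same constant. If $\operatorname{Tr}\Gamma$ is rougher than this, (2) ignores any information carried by the roughness of the average spectrum.

## III. Informal presentation of the proposed test statistic

Write $y$ as the output of the filter $S^{1/2}$ driven by a process $z$. Then $z$ has spectral density $I$ or $(1-d)I+U\Gamma U^*$. Let $\mathbb Q_0,\mathbb Q_1$ be the laws of $N$ consecutive samples of $z$, again averaged over $U$, and let $\Lambda=d\mathbb Q_1/d\mathbb Q_0$.

Heuristically, $\mathbb E_0\Lambda^2$ is the mean of the exponential of a quadratic form in $U$ with matrix $MT_N$. Treating $U$ as Gaussian gives $\det(I-T_N)^{-1}$, and the equality of the average powers removes a factor $e^{\operatorname{Tr}T_N}$. Each remaining term $\operatorname{Tr}T_N^k/k$ will be the variance of a statistic involving $k$ sensors at a time.

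Let $\boldsymbol\Gamma$ be the $MN\times MN$ matrix with Toeplitz blocks $\boldsymbol\Gamma_{mm'}=(R_{n-n'}[m,m'])_{n,n'}$. Let $\mathcal P$ subtract from each diagonal of an $N\times N$ matrix its average. It is the orthogonal projection whose kernel consists of the Toeplitz matrices. With $z_m\in\mathbb C^N$ the record of sensor $m$, put $Z_m=\mathcal P(z_mz_m^*)$ and, for $k\ge2$,
$$\Psi_k(X_1,\dots,X_k)=M^{-k/2}\operatorname{Tr}\big[\boldsymbol\Gamma(I_M\otimes X_1)\cdots\boldsymbol\Gamma(I_M\otimes X_k)\big],$$
$$C_k=\frac1{kM^{k/2}}\sum_{m_1,\dots,m_k\text{ distinct}}\Psi_k(Z_{m_1},\dots,Z_{m_k}).\tag{3}$$
The variable $C_k$ is real, and is unchanged when $\Gamma$ is replaced by $U\Gamma U^*$.

Because of $\mathcal P$, the matrix $Z_m$ is exactly centered for *every* stationary input. A crude whitening of the data is therefore enough. Choose integers with
$$M^{3/8}N^{1/4}\le\ell=o(N),\qquad \ell_0\to\infty,\qquad \ell_0\le\log M.$$
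From the first $\ell$ samples, compute the Bartlett lag-window estimate $\hat s_m$ with $\ell_0$ lags. Let $a_m$ be the Fejér mean of order $\ell_0$ of $\hat s_m^{-1/2}$, and let $\hat z_m$ be the output of the filter $a_m$ applied to sensor $m$, on the window $\mathcal I=\{5\ell,\dots,N-\ell-1\}$. We write $\hat Z_m$ and $\hat C_k$ for the above quantities computed from $\hat z_m$, with $N$ replaced by $|\mathcal I|$.

## IV. Approximation results for the likelihood ratio

In this section, Assumptions 2 and 3 hold and $\sigma_N$ is bounded. The matrix $T=T_N$ is positive semidefinite (Lemma 2 below). Hence $\|T\|_F$ is bounded, $\|T\|$ stays away from 1, and the series (1) converges uniformly. Moreover, changing $T$ by $o(1)$ in Frobenius norm changes each term of the series, and its sum, by $o(1)$.

We pass to a subsequence along which $\operatorname{Tr}T^k/k\to t_k$ for every $k\ge2$, so that $\sigma_N^2\to\sigma^2=\sum_kt_k$. Let $\zeta_k\sim\mathcal N(0,t_k)$ be independent.

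### A. Signal-free case

Let $\kappa=(\kappa_2,\kappa_3,\dots)$ be a finitely supported multi-index. Define $F_\kappa$ by expanding $\prod_kC_k^{\kappa_k}$ and keeping the terms in which all sensor indices are distinct. Let $h_\kappa(\zeta)$ be the Wick product corresponding to $\prod_k\zeta_k^{\kappa_k}$, which is a product of Hermite polynomials.

**Proposition 1.** *Under $\mathbb Q_0$, every joint moment of $(F_\kappa)$ converges to the corresponding moment of $(h_\kappa(\zeta))$.*

*Proof.* See Appendix B. ∎

### B. The signal-plus-noise case

**Proposition 2.** *There exists $\tilde\Lambda$ with $0\le\tilde\Lambda\le\Lambda$ such that*
$$\mathbb E_0(\Lambda-\tilde\Lambda)\to0,\qquad\limsup\mathbb E_0\tilde\Lambda^2\le e^{\sigma^2},\qquad \mathbb E_0[\tilde\Lambda F_\kappa]\to\prod_kt_k^{\kappa_k}\ \text{ for all }\kappa.$$

*Proof.* See Appendix C. ∎

**Theorem 1.** *Under $\mathbb Q_0$, for every $q$,*
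$$(\Lambda,C_2,\dots,C_q)\Rightarrow\Big(\exp\Big(\sum_{k\ge2}\zeta_k-\frac{\sigma^2}2\Big),\zeta_2,\dots,\zeta_q\Big).$$
*Consequently $\mathbb Q_1$ is contiguous to $\mathbb Q_0$, and under $\mathbb Q_1$ the $C_k$ converge to independent $\mathcal N(t_k,t_k)$ variables.*

*Proof.* Each $C_k$ is one of the $F_\kappa$. Proposition 1 thus gives $(C_k)\Rightarrow(\zeta_k)$ and, on expanding the square, $\mathbb E_0|F_\kappa-h_\kappa(C)|^2\to0$. For a finite set $\mathcal K$ of multi-indices, the two propositions yield
$$\limsup\mathbb E_0\Big|\tilde\Lambda-\sum_{\kappa\in\mathcal K}\frac{h_\kappa(C)}{\kappa!}\Big|^2\le e^{\sigma^2}-\sum_{\kappa\in\mathcal K}\prod_k\frac{t_k^{\kappa_k}}{\kappa_k!}.$$
As $\mathcal K$ increases, the right side tends to 0, while $\sum_{\mathcal K}h_\kappa(\zeta)/\kappa!$ tends in $L^2$ to $\exp(\sum\zeta_k-\sigma^2/2)$. This proves the convergence. The limit has mean 1, and Le Cam's first and third lemmas [19, Ch. 6] give the rest. ∎

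## V. Optimal test statistics

### A. The power envelope

**Theorem 2.** *Let Assumptions 1–3 hold and fix $\alpha\in(0,1)$.*

*(i) Every sequence of tests $\varphi$ with $\limsup\mathbb E_{0,S}\varphi\le\alpha$, even one that knows $S$ and $\Gamma$, satisfies*
$$\mathbb E_{1,S}\varphi\le\Phi(\sigma_N-c_\alpha)+o(1).$$

*(ii) For each $\epsilon>0$ there is a polynomial-time test, which uses $\Gamma$ only up to rotation and uses neither $S$ nor $A$, such that, uniformly over $S\in\mathcal S(A)$,*
$$\mathbb E_{0,S}\varphi\to\alpha,\qquad\mathbb E_{1,S}\varphi\ge\Phi(\sigma_N-c_\alpha)-\epsilon-o(1).$$

*Proof.* See Appendix D. ∎

When $\sigma_N$ is of order one, the test in (ii) rejects $\mathcal H_0$ if
$$\sum_{k=2}^q\hat C_k>c_\alpha\Big(\sum_{k=2}^q\frac{\operatorname{Tr}T_N^k}{k}\Big)^{1/2},\tag{4}$$
for a fixed large $q$. When $\sigma_N$ is large, it applies (4) to an initial part of the sample.

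If $S=I$, the ratio $\Lambda$ is invariant under rotations of the data. The likelihood ratio test then has the same power at every $U$, so the envelope is also the minimax power over orientations.

**Corollary 1.** *Under Assumptions 1–3, both error probabilities in (2) can be made to vanish if and only if*
$$\|T_N\|_F+\frac1{(1-\|T_N\|)_+}\to\infty .$$
*This holds whether or not $S$ is known.*

*Proof.* The condition is equivalent to $\sigma_N\to\infty$. It is necessary by (i). It is sufficient by (ii), on letting $\alpha$ and $\epsilon$ tend to 0 slowly. ∎

### B. Unknown filter

We now remove both the knowledge of $\Gamma$ and the averaging over $U$. Let $\mathcal F$ be the set of pairs $(S_v,H)$ such that $S_v=\operatorname{diag}(s_m)\in\mathcal S(A)$, the $M\times K$ filter $H$ has taps $H_0,\dots,H_{L-1}$, and
$$\int\operatorname{Tr}(H^*S_v^{-1}H)\,d\nu\ge P,\qquad\|h^m(\nu)\|^2\le b\,s_m(\nu)\ \text{ for all }m,\nu,$$
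where $h^m$ is row $m$ of $H$. Some bound of the second kind is needed, because a signal carried by a single sensor is just noise. Define
$$\mu=\inf\{\|f*f\|_{L^2}^2: f\text{ a probability density on }[0,1]\}.$$
This constant arises in additive combinatorics, and equals $0.5746\ldots$ [20].

Take $\ell\ge L$ and $\ell_0\le\sqrt L$ in the whitening step, and put $L'=L+2\ell_0$. Among probability vectors $p$ on $\{0,\dots,L'-1\}$, choose one whose autocorrelation $w_l=\sum_kp_{k+l}p_k$ has minimal $\ell^2$ norm $\|w\|$. This is a convex problem. Set
$$\hat F=\frac1{\sqrt2\,M|\mathcal I|\,\|w\|}\sum_{m\ne m'}\sum_lw_l\operatorname{Tr}\big(\hat Z_mJ_l\hat Z_{m'}J_l^*\big).$$
Without the projection $\mathcal P$, this would be a weighted sum of squared cross-correlations.

**Theorem 3.** *Suppose that $L\to\infty$, $KL\le M=o(N)$, $Mb\to0$, $Nb^2\to0$ and $P\log M=o(Mb)$. Let*
$$\sigma_*=\frac{NP^2}{MK}\sqrt{\frac{\mu}{2L}} .$$
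*Every test of asymptotic level $\alpha$ over $\mathcal S(A)$ has minimal power over $\mathcal F$ at most $\Phi(\sigma_*-c_\alpha)+o(1)$. The test $\hat F>c_\alpha$ has asymptotic level $\alpha$ uniformly over $\mathcal S(A)$, and attains this bound.*

*Proof.* See Appendix E. ∎

The boundary $\sigma_*=1$ is
$$P=(2/\mu)^{1/4}K^{1/2}L^{1/4}\sqrt{M/N}.$$
There, the conditions on $b$ hold with $b=P\log^2M/M$ as soon as $K\sqrt L\log^4M=o(\min(M,N/M))$.

## VI. Examples

*White signals.* If $\Gamma$ is constant with eigenvalues $\lambda_i$, then $T_N$ has eigenvalues $N\lambda_i\lambda_j/M$. For fixed rank, Theorem 2 gives the envelope of [5] for unknown noise variance, now reached with $M$ unknown noise spectra.

*One spatial signature.* Let $\Gamma=\gamma(\nu)ee^*$, with $\|e\|=1$ and $\gamma$ a multiple of a fixed bounded function, as in the first simulations of [1]. Then $T_N$ has one nonzero eigenvalue $t\sim\frac NM\int\gamma^2$, and $\sigma_N^2=-\log(1-t)-t$ for $t<1$. Consistent detection is possible exactly when $\liminf t\ge1$. The SNR required in [1] is larger by a factor of order $\sqrt{N/B}$, which diverges.

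*Multipath channels.* Let $\Gamma$ come from $K$ sources and $L$ taps, with $KL$ orthogonal signatures of equal power and total power $P$. If the factors $1-|l|/N$ are neglected, the nonzero eigenvalues of $T_N$ are $t(1-|j|/L)$ for $|j|<L$, each with multiplicity $K^2$, where $t=NP^2/(MK^2L)$. For bounded $K$ and $L$, there is a transition at $t=1$. When $K^2L\to\infty$, detection already succeeds for $t\gg(K^2L)^{-1/2}$, long before any eigenvalue of $T_N$ approaches 1.

## VII. Conclusion

The optimal performance for the detection problem of [1] is given by one determinant, for signals of growing rank and memory, and it can be reached without knowing the noise spectra. For long unknown filters, a quadratic statistic is exactly minimax. Non-Gaussian data, and the minimax power when $L$ is bounded or $KL>M$, are not covered here.

## Appendix A. Useful results

We use Wick's formula, the diagram formula for Wick products, and the equivalence of $L^r$ norms for Gaussian polynomials of bounded degree [21].

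Put $D=\frac1M\sum_m\boldsymbol\Gamma_{mm}$, the Toeplitz matrix with symbol $d$, and $\tau=\operatorname{Tr}T=M\|D\|_F^2$. Assumption 3 gives
$$\|\boldsymbol\Gamma\|\le\rho,\qquad\|D\|\le\rho/M,\qquad\|\boldsymbol\Gamma\|_F^2\le MN\beta=o(M^2),\qquad\tau\le N\beta=o(M).\tag{5}$$

*Contractions.* Place tensors on the vertices of a loopless multigraph, and sum their indices along the edges. Order the vertices, and flatten each tensor into a matrix by separating the indices that lead to earlier vertices from the others. The sum is then a product of these matrices, each tensored with an identity. Its modulus is thus at most the product of their spectral norms, and in particular of their Frobenius norms.

*Weingarten formula* [22]. Let $x_1,\dots,x_M\in\mathbb C^N$, $G=\sum_mx_mx_m^*$ and $x^U_m=\sum_jU_{mj}x_j$. For fixed $n$ and distinct $m_1,\dots,m_n$,
$$\mathbb E_U\bigotimes_{i=1}^nx^U_{m_i}(x^U_{m_i})^*=\sum_{\pi\in S_n}\operatorname{Wg}(\pi)\,G^{\otimes n}\Pi_\pi.\tag{6}$$
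Here $\Pi_\pi$ permutes the tensor factors, $\operatorname{Wg}(\mathrm{id})\sim M^{-n}$, and $\operatorname{Wg}(\pi)=O(M^{-n-|\pi|})$, where $|\pi|$ is the least number of transpositions with product $\pi$.

**Lemma 1.** *For every $M\times M$ matrix $X$, $\ \mathbb E_U\exp(2\operatorname{Re}\operatorname{Tr}XU)\le\exp(\|X\|_F^2/M)$.*

*Proof.* By invariance under $U\mapsto e^{i\phi}U$, the left side equals $\sum_k\mathbb E|\operatorname{Tr}XU|^{2k}/k!^2$. It suffices to show that $\mathbb E|\operatorname{Tr}XU|^{2k}\le k!M^{-k}$ when $\|X\|_F=1$.

Write $(\operatorname{Tr}XU)^k=\sum_\lambda f^\lambda s_\lambda(XU)$, where $\lambda$ runs over partitions of $k$ with at most $M$ rows, $s_\lambda$ is the Schur function and $f^\lambda$ counts standard tableaux. Schur orthogonality and the hook content formula give
$$\mathbb E|\operatorname{Tr}XU|^{2k}=\sum_\lambda\frac{(f^\lambda)^2s_\lambda(XX^*)}{s_\lambda(I)}=k!\sum_\lambda\frac{f^\lambda s_\lambda(XX^*)}{\prod_{(i,j)\in\lambda}(M+j-i)}.$$
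The weights $f^\lambda s_\lambda(XX^*)$ form the Schur–Weyl distribution of the spectrum of $XX^*$. By [23, Thm. 1.11], if one spectrum majorizes another, their Schur–Weyl distributions can be coupled so that the first partition always dominates the second.

The denominator increases in the dominance order, since moving a box to a higher row increases $j-i$. The sum is therefore largest for $XX^*=I/M$. In that case the moment equals $M^{-k}\sum_\lambda(f^\lambda)^2\le k!M^{-k}$. ∎

## Appendix B. Proof of Proposition 1

### A. A four-index tensor

Let $(E_a)$ be an orthonormal basis of the real space of Hermitian $N\times N$ matrices, of which $2N-1$ elements span the Toeplitz ones. Put
$$W_a=M^{-1/2}\boldsymbol\Gamma^{1/2}(I\otimes E_a)\boldsymbol\Gamma^{1/2},\qquad\mathcal R_{iji'j'}=\sum_a(W_a)_{ij}(W_a)_{i'j'},\qquad\mathcal M(X)=\sum_aW_aXW_a .$$
The coefficients of $\Psi_k$ are $\operatorname{Tr}(W_{a_1}\cdots W_{a_k})$. The operator $\mathcal M$ is the flattening of $\mathcal R$ with inputs $(j,i')$.

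**Lemma 2.** *We have $T\succeq0$, $\|\mathcal R\|_F=\|T\|_F$ and $\|\Psi_k\|_F^2=\operatorname{Tr}T^k$. If $\sigma_N$ is bounded, then:*

*(a) every flattening of $\mathcal R$ that separates $j$ from $i'$ has spectral norm $O(M^{-1/2})$;*

*(b) $\|\Psi_k-\Psi_k\circ\mathcal P^{\otimes k}\|_F\to0$ for every $k\ge2$.*

*Proof.* Let $\operatorname{Tr}_N$ be the partial trace over time, and $\mathcal J(X)=M^{-1/2}\operatorname{Tr}_N(\boldsymbol\Gamma^{1/2}X\boldsymbol\Gamma^{1/2})$. Since $\sum_a(I\otimes E_a)Y(I\otimes E_a)=\operatorname{Tr}_NY\otimes I$, we have $\mathcal M=\mathcal J^*\mathcal J$. Also
$$\mathcal J\mathcal J^*(Y)=\frac1M\sum_l(N-|l|)R_lYR_l^*,$$
whose matrix is $T$. So $\mathcal M$ and $T$ are positive semidefinite with the same nonzero eigenvalues. As $\operatorname{Tr}\mathcal M^k=\sum|\operatorname{Tr}W_{a_1}\cdots W_{a_k}|^2$, the first claims follow.

(a) There are four flattenings to consider.

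For $ij\,|\,i'j'$, the norm is at most that of the Gram matrix $\mathcal G=(\operatorname{Tr}W_aW_b)$. For Hermitian $X$,
$$M^{-1}\operatorname{Tr}[(\boldsymbol\Gamma(I\otimes X))^2]\le\rho\operatorname{Tr}(DX^2),$$
so $\|\mathcal G\|\le\rho^2/M$.

For $ii'\,|\,jj'$, the matrix is $\sum_aW_a\otimes W_a$. Its norm is at most $\rho^2/M$, because $\sum_aE_a\otimes E_a$ is the unitary swap.

For $j$ against the other three indices, contract $j$ with a unit vector $e$, and let $f$ run over an orthonormal basis. The squared norm of the result is
$$\sum_f\|\mathcal M(ef^*)\|_F^2\le\|T\|\sum_f\langle ef^*,\mathcal M(ef^*)\rangle=\|T\|\sum_a(e^*W_ae)\operatorname{Tr}W_a .$$
The last sum equals $e^*\boldsymbol\Gamma^{1/2}(I\otimes D)\boldsymbol\Gamma^{1/2}e\le\rho^2/M$. The case of $i'$ follows by taking adjoints.

(b) Define $\mathcal M'$ like $\mathcal M$, summing only over Toeplitz $E_a$. Applying $I-\mathcal P$ to one argument of $\Psi_k$ gives a tensor of squared norm $\operatorname{Tr}(\mathcal M'\mathcal M^{k-1})\le\|\mathcal M'\|_F\|T^{k-1}\|_F$. Now, with sums over Toeplitz indices,
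$$\|\mathcal M'\|_F^2=\sum_{a,b}\mathcal G_{ab}^2\le\|\mathcal G\|\sum_a\mathcal G_{aa}=\frac{\|\mathcal G\|}M\sum_{|l|<N}\frac{\operatorname{Tr}[\boldsymbol\Gamma(I\otimes J_l)\boldsymbol\Gamma(I\otimes J_l^*)]}{N-|l|}.$$
By stationarity, the numerator is the squared Frobenius norm of the matrix $\boldsymbol\Gamma$ for $N-|l|$ samples, which is at most $M(N-|l|)\beta$. Thus $\|\mathcal M'\|_F^2\le2N\beta\rho^2/M\to0$. ∎

### B. Pairings

Let $c$ be a permutation without fixed points of a fixed finite set. Let $\theta$ be a pairing of that set, viewed as an involution, with no pair inside a cycle of $c$. Define
$$V(c,\theta)=\sum_{a:\ a_x=a_{\theta x}}\ \prod_{\text{cycles }(x,cx,\dots)}\operatorname{Tr}(W_{a_x}W_{a_{cx}}\cdots).$$

**Lemma 3.** *If $\theta c\theta=c^{-1}$, then $\theta$ matches the cycles of $c$ in pairs, and $V(c,\theta)$ is the product of $\operatorname{Tr}T^k$ over these pairs, $k$ being the common length. Otherwise $V(c,\theta)=O(M^{-1/2})$.*

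*Proof.* In the first case, matched cycles are traversed in opposite directions. Their traces are conjugate, so each pair contributes $\|\Psi_k\|_F^2$.

In general, $V$ is a loopless contraction with one copy of $\mathcal R$ at each vertex $\{x,\theta x\}$. The index $j$ leads to the vertex containing $cx$, and $i'$ leads to the vertex containing $c^{-1}\theta x$. Choose $x$ with $\theta cx\ne c^{-1}\theta x$. We also have $cx\ne c^{-1}\theta x$, as these points lie in different cycles. Hence $j$ and $i'$ lead to different vertices.

Put the vertex of $cx$ first and $\{x,\theta x\}$ second. The flattening at the second vertex separates $j$ from $i'$. Bound it by Lemma 2(a), and bound all the others by $\|T\|_F$. ∎

### C. Moments

Under $\mathbb Q_0$, the $Z_m$ are independent and centered, with covariance operator $\mathcal P$. For $n=\sum_kk\kappa_k$,
$$F_\kappa=M^{-n/2}\sum_{m_1,\dots,m_n\text{ distinct}}f_\kappa(Z_{m_1},\dots,Z_{m_n}),\qquad f_\kappa=\bigotimes_k(\Psi_k/k)^{\otimes\kappa_k}.\tag{7}$$
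Each summand has $L^2$ norm at most $\|f_\kappa\|_F=O(1)$, and therefore bounded moments of all orders.

Expand a product of such variables, with $n$ positions in total. A term in which some sensor occurs exactly once has mean zero. Among the others, $O(M^{(n-1)/2})$ terms contain a sensor at least three times, and they are negligible by Hölder's inequality.

What remains is a sum over pairings of the positions, with no pair inside one factor $F_\kappa$. Each pairing is realized $M^{n/2}(1+o(1))$ times. Lemma 2(b) and the contraction bound remove the projections $\mathcal P$ at a cost $o(1)$.

By Lemma 3, only the matchings of whole cycles survive. Two cycles of length $k$ can be matched in $k$ ways, which together contribute $k\cdot\operatorname{Tr}T^k/k^2\to t_k$. The limit is the diagram formula for the Wick products $h_\kappa(\zeta)$. ∎

## Appendix C. Proof of Proposition 2

Under $\mathbb Q_1$, the data are $(U\otimes I)x$ plus an independent noise of covariance $I\otimes(I-D)$, where $x=(x_m)\sim\mathcal N_{\mathbb C}(0,\boldsymbol\Gamma)$. Let $\Lambda_{U,x}$ be the likelihood ratio given $(U,x)$.

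### A. Truncation

Put $Q=(I-D^2)^{-1}$. Let $\hat T(x)\succeq0$ be the $M^2\times M^2$ matrix with entries
$$\hat T(x)_{(m,j),(m',j')}=M^{-1}x_j^*Q\boldsymbol\Gamma_{mm'}Qx_{j'} .$$
The corresponding entry of $T$ is $M^{-1}\operatorname{Tr}(\boldsymbol\Gamma_{mm'}\boldsymbol\Gamma_{j'j})$. Wick's formula and (5) give
$$\|\mathbb E\hat T-T\|_F=O(M^{-1}\|D\|^2\|\boldsymbol\Gamma\|_F^2)\to0,$$
$$\mathbb E\|\hat T-\mathbb E\hat T\|_F^2=\sum_{m,m'}\operatorname{Tr}\big(Q\boldsymbol\Gamma_{mm'}QDQ\boldsymbol\Gamma_{mm'}^*QD\big)=O(\|D\|^2\|\boldsymbol\Gamma\|_F^2)\to0 .$$
The two variables $\operatorname{Tr}\hat T=x^*(I\otimes QDQ)x$ and $e(x)=x^*(I\otimes DQ)x$ have mean $\tau(1+O(M^{-2}))=\tau+o(1)$ and variance $O(\|D\|^2\|\boldsymbol\Gamma\|_F^2)\to0$.

Hence there is a set $\Omega$, of probability tending to 1, on which, uniformly,
$$\|\hat T-T\|_F=o(1),\qquad\operatorname{Tr}\hat T=\tau+o(1),\qquad e(x)=\tau+o(1).$$
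Set $\tilde\Lambda=\mathbb E_{U,x}[1_\Omega(x)\Lambda_{U,x}]$. Then $\mathbb E_0(\Lambda-\tilde\Lambda)=\mathbb P(x\notin\Omega)\to0$.

### B. Second moment

A Gaussian integration, in an eigenbasis of $D$, gives
$$\mathbb E_0[\Lambda_{U,x}\Lambda_{U',x'}]=\det(I-D^2)^{-M}\exp\Big(2\operatorname{Re}\sum_{j,m}(U^*U')_{jm}x_j^*Qx'_m-e(x)-e(x')\Big).$$
The determinant factor is $e^{\tau+o(1)}$, and $e(x)+e(x')=2\tau+o(1)$ on $\Omega\times\Omega$. Apply Lemma 1 to $U^*U'$, drop the restriction on $x'$, and integrate over $x'$:
$$\mathbb E_0\tilde\Lambda^2\le e^{-\tau+o(1)}\,\mathbb E\Big[1_\Omega(x)\exp\Big(\frac1M\sum_{j,m}|x_j^*Qx_m'|^2\Big)\Big]=e^{-\tau+o(1)}\,\mathbb E\big[1_\Omega\det(I-\hat T)^{-1}\big].$$
On $\Omega$ we have $\|\hat T\|<1$ for large $M$, and
$$-\log\det(I-\hat T)=\operatorname{Tr}\hat T+\sigma_N^2+o(1)=\tau+\sigma^2+o(1).$$
The possibly divergent terms $\tau$ cancel, and the bound follows.

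### C. First moments

We have $\mathbb E_0[\tilde\Lambda F_\kappa]=\mathbb E[1_\Omega\,\mathbb E_1(F_\kappa\mid x)]$. Given $(U,x)$, the $Z_m$ are independent with mean $\mathcal P(x_m^U(x_m^U)^*)$, because $I-D$ is Toeplitz.

Write $G=\sum_mx_mx_m^*=\sqrt M(\xi+\sqrt MD)$, where $\xi$ is centered. By (6) and (7),
$$\mathbb E_1(F_\kappa\mid x)=\sum_{\pi\in S_n}\omega_\pi\,(f_\kappa\circ\mathcal P^{\otimes n})\big[(\xi+\sqrt MD)^{\otimes n}\Pi_\pi\big],\tag{8}$$
with $\omega_{\rm id}\to1$ and $\omega_\pi=O(M^{-|\pi|})$. Wick's formula gives
$$\mathbb E\prod_{i=1}^r\langle E_{a_i},\xi\rangle=\sum_{c'\in S_r\text{ without fixed point}}\ \prod_{\text{cycles of }c'}\operatorname{Tr}(W_{a_i}W_{a_{c'i}}\cdots).\tag{9}$$
So $\|\mathbb E\xi^{\otimes r}\|_F=O(1)$ for every $r$. Using this with $2r$ in place of $r$, any $r$-linear form $g$ satisfies $\mathbb E|g(\xi,\dots,\xi)|^2=O(\|g\|_F^2)$.

Expand the tensor power in (8). At a fixed point of $\pi$, the term $\sqrt MD$ is annihilated by $\mathcal P$. At each of the at most $2|\pi|$ other positions, it costs a factor $\|\sqrt MD\|_F=\sqrt\tau$. Multiplication by $\Pi_\pi$ is an isometry. The term indexed by $\pi\ne\mathrm{id}$ therefore has $L^2$ norm $O(((1+\tau)/M)^{|\pi|})\to0$.

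By Lemma 2(b), the term $\pi=\mathrm{id}$ equals $f_\kappa(\xi,\dots,\xi)+o(1)$ in $L^2$. It is bounded in $L^2$, so the indicator of $\Omega$ can be removed.

Finally, let $c$ be the permutation whose cycles are those of $f_\kappa$. By (9), $\mathbb Ef_\kappa(\xi,\dots,\xi)$ is $\prod_kk^{-\kappa_k}$ times a sum over $c'$ of values $V(c\sqcup c',\theta)$, where $\theta$ pairs each position with its copy. By Lemma 3, only $c'=c^{-1}$ contributes in the limit, which gives $\prod_kt_k^{\kappa_k}$. ∎

## Appendix D. Proof of Theorem 2

It suffices to argue along subsequences, for an arbitrary sequence $S\in\mathcal S(A)$.

### A. Whitening

The functions $\sqrt{s_m}$ are uniformly bounded in $C^2$. By Jackson's theorem, there are real trigonometric polynomials $g_m$ of degree at most $\ell$ with $\|g_m-\sqrt{s_m}\|_\infty=O(\ell^{-2})$.

Replacing $\sqrt{s_m}$ by $g_m$ changes the $MN\times MN$ covariance matrix of the sample, which is bounded below, by $O(\ell^{-2})$ in spectral norm. The Kullback–Leibler divergence is $O(MN\ell^{-4})\to0$, uniformly in $U$. We make this replacement from now on.

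Suppose that each sensor has spectral density $s_m(1+o(1))$, uniformly in $m$ and $\nu$. Then $\mathbb E\hat s_m-s_m\to0$ uniformly, since the $s_m$ are uniformly Lipschitz. The Hanson–Wright inequality and a union bound show that the $\ell_0$ estimated autocovariances of all sensors are within $O_P(\sqrt{\log M/\ell})$ of their means. Hence $\max_m\|\hat s_m-s_m\|_\infty\to0$ in probability. Fejér means contract the supremum norm and converge uniformly on bounded Lipschitz classes, so
$$\delta=\max_m\|a_mg_m-1\|_\infty\to0\quad\text{in probability}.\tag{10}$$

### B. Proof of (i)

Take $\ell=\lceil M^{3/8}N^{1/4}\rceil$. For every $n$,
$$\|T_{n+1}-T_n\|_F\le M^{-1}\sum_l\|R_l\|_F^2\le\beta.\tag{11}$$
Since $\beta=O(1/M)$ and $\beta=o(M/N)$, we have $\beta=O(M^{-1/2}N^{-1/4})$, and so $\ell\beta\to0$. When $\sigma_N$ is bounded, Theorem 1 thus applies, with the same limits $t_k$, to $\mathcal I$ and to $\mathcal I_+=\{-\ell,\dots,N+\ell-1\}$.

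If $\sigma_N\to\infty$, there is nothing to prove. If $\sigma_N\to\sigma<\infty$, the sample is a function of $z$ restricted to $\mathcal I_+$. On that window, $\log\Lambda$ converges to $\mathcal N(-\sigma^2/2,\sigma^2)$ under $\mathbb Q_0$ and to $\mathcal N(\sigma^2/2,\sigma^2)$ under $\mathbb Q_1$. The Neyman–Pearson lemma gives (i).

### C. Proof of (ii)

Choose $s>0$ with $\Phi(s-c_\alpha)\ge1-\epsilon/2$. Keep the first $N'$ samples, where $N'\le N$ is the largest integer with $\sigma_1,\dots,\sigma_{N'}\le s$. If $N'<N$, then (11) shows that $\sigma_{N'}\to s$ and $M=O(N')$. At a cost of $\epsilon/2$ in power, we may therefore assume that $\sigma_N\le s$.

If $\sigma_N\le\epsilon/2$, reject at random with probability $\alpha$. Otherwise use (4), with $q=q(s,\epsilon)$ so large that truncating (1) at $q$ lowers $\sigma_N$ by at most $\epsilon/2$. The statistic has $O(M^q)$ terms, each computable in polynomial time.

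Let $C_k$ be computed from $z$ on $\mathcal I$. By Theorem 1, the test (4) with $C_k$ in place of $\hat C_k$ has the required level and power. It remains to show that $\hat C_k-C_k\to0$ in probability. By contiguity on $\mathcal I_+$, it is enough to do so under $\mathbb Q_0$.

Condition on $z$ at times before $2\ell$. This fixes the filters $a_m$, while $\hat z_m$ involves only later values of $z$. With $z_m$ now the record on $\mathcal I_+$, we have $\hat z_m=A_mz_m$, where $A_m$ is the convolution matrix of $a_mg_m$. If $A_0$ is the restriction to $\mathcal I$, then $\|A_m-A_0\|\le\delta$.

The matrix $A_mA_m^*$ is Toeplitz, so $\hat Z_m$ is exactly centered. For Hermitian $X=\mathcal PX$ and $\delta\le1$,
$$\operatorname{Var}\langle X,\hat Z_m-Z_m\rangle=\|A_m^*XA_m-A_0^*XA_0\|_F^2\le9\delta^2\|X\|_F^2 .$$
Replace the $Z_m$ by the $\hat Z_m$ in (3), one argument at a time. In each difference, terms with different sets of sensors are orthogonal, and each term has second moment $O(\delta^2\|\Psi_k\|_F^2)$. The conditional second moment of $\hat C_k-C_k$ is thus $O(\delta^2)$, and (10) concludes. ∎

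## Appendix E. Proof of Theorem 3

### A. Upper bound on the power

We may assume that $\sigma_*$ is bounded. By truncation and $L^2$ approximation, there are continuous densities $f$ with $\|f*f\|^2_{L^2}$ arbitrarily close to $\mu$. Fix one. In this subsection, let $p_k=\int_{k/L}^{(k+1)/L}f$ and let $w$ be its autocorrelation. Then $\max p_k=O(1/L)$ and $L\|w\|^2\to\|f*f\|_{L^2}^2$.

Since $KL\le M$, there are $M\times K$ isometries $O_0,\dots,O_{L-1}$ with orthogonal ranges. Put
$$G(\nu)=\sum_k\sqrt{Pp_k/K}\,O_ke^{-2i\pi\nu k},\qquad\Gamma=GG^*,\qquad S=I.$$
Then $G^*G=(P/K)I$ and $\operatorname{Tr}\Gamma=P\le Mb$ for large $M$, so Assumption 3 holds. Under (2), $S_v=(1-P/M)I$ and $H=UG$, and the total SNR is at least $P$.

The variable $KP^{-1}\|h^m(\nu)\|^2$ has law $\mathrm{Beta}(K,M-K)$, whose $j$-th moment is at most $j!(K/M)^j$. Hence $\mathbb P(\|h^m(\nu)\|^2>tP/M)\le2e^{-t/2}$. By Bernstein's inequality, the supremum over $\nu$ is at most twice the maximum on a grid of $O(L)$ points. As $Mb/P\gg\log M$, a union bound shows that $(S_v,H)\in\mathcal F$ with probability tending to 1. Theorem 2(i) then bounds the minimal power by $\Phi(\sigma_N-c_\alpha)+o(1)$.

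The $R_l$ are orthogonal with $\|R_l\|_F^2=P^2w_l/K$, so $\|T\|_F\sim NP^2\|w\|/(MK)$. The spectral radius of the positive map $Y\mapsto M^{-1}\sum(N-|l|)R_lYR_l^*$ is at most the norm of its value at $I$. Using $\Gamma^2=(P/K)\Gamma$,
$$\|T\|\le\frac NM\Big\|\int\Gamma^2\Big\|=\frac{NP^2}{MK^2}\max_kp_k\to0 .$$
Thus $\sigma_N^2\sim\|T\|_F^2/2\sim\sigma_*^2\|f*f\|_{L^2}^2/\mu$. Letting $\|f*f\|_{L^2}^2\downarrow\mu$ proves the first claim.

### B. Distribution of $\hat F$

Take any sequence of null hypotheses or of elements of $\mathcal F$. Replace the noise spectra by $g_m^2$ as in Appendix D. The data are then $2\ell$-dependent, so the first $\ell$ samples are independent of those entering $\hat z$. Since $b\to0$, (10) holds.

Condition on the first $\ell$ samples, and write $N$ for $|\mathcal I|$. Then $\hat z$ is stationary, and its covariance matrix $\Sigma$ satisfies $\|\Sigma-I\|=O(\delta+Mb)\to0$. Its signal part comes from a filter $\tilde H$ with at most $L'$ consecutive taps and power $\tilde P\ge(1-o(1))P$. The rows of $\tilde H$ have squared norm at most $2b$, so $\|\Sigma_{mm'}\|\le2b$ for $m\ne m'$. Let $\tilde R_l$ be the autocovariances of this signal.

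Put $\mathcal W(X)=\sum_lw_lJ_lXJ_l^*$, $\mathcal W'=\mathcal P\mathcal W\mathcal P$ and $\varsigma=\sqrt2MN\|w\|$. Then
$$\varsigma\hat F=\sum_{m\ne m'}\langle\hat z_m\hat z_m^*,\mathcal W'(\hat z_{m'}\hat z_{m'}^*)\rangle .$$
The operator $\mathcal W$ is a compression of a convolution with symbol $|\hat p|^2\in[0,1]$, so $0\preceq\mathcal W\preceq I$. The difference $\mathcal W-\mathcal W'$ has norm at most 1 and rank at most $4N$. Since $\|w\|^2\ge1/(2L')$ and $L'=o(N)$, we get $\|\mathcal W'\|_F\sim\|\mathcal W\|_F\sim N\|w\|\to\infty$.

For an operator $\mathcal A$ on matrices, define $\mathcal A^\#_{ik,jl}=\mathcal A_{ij,kl}$. In particular $\mathcal W^\#=\sum_lw_l\langle J_l,\cdot\rangle J_l$ is positive semidefinite, with norm at most $N\|w\|$. In the Wick expansion of $\varsigma\hat F$, contractions within one sensor vanish, because $\Sigma_{mm}$ is Toeplitz. Thus $\varsigma\hat F=F^{(0)}+F^{(2)}+F^{(4)}$, where $F^{(4)}$ is the Wick-ordered quartic,
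$$F^{(0)}=\sum_{m\ne m'}\langle\Sigma_{mm'},\mathcal W'^\#\Sigma_{mm'}\rangle,\qquad F^{(2)}=2\operatorname{Re}\sum_{m\ne m'}\langle\mathcal W'^\#\Sigma_{mm'},\hat z_m\hat z_{m'}^*-\Sigma_{mm'}\rangle .$$

*Constant term.* Replacing $\mathcal W'$ by $\mathcal W$ turns $F^{(0)}$ into
$$\Theta=\sum_{m\ne m'}\sum_lw_l(N-|l|)^2|\tilde R_l[m,m']|^2 .$$
The error for one pair is the inner product of $\mathcal W-\mathcal W'$ with $\Sigma_{mm'}\otimes\overline{\Sigma_{mm'}}$, so its modulus is at most $4N(2b)^2$. The total error is $O(NM^2b^2)=O(\varsigma Mb^2\sqrt L)=o(\varsigma)$.

*Quadratic term.* Since $\|(\mathcal W-\mathcal W')^\#\|\le\|\mathcal W-\mathcal W'\|_F\le2\sqrt N$,
$$\operatorname{Var}F^{(2)}=O\Big(\sum_{m\ne m'}\|\mathcal W'^\#\Sigma_{mm'}\|_F^2\Big)=O\big(N\|w\|\Theta+N^2M^2b^2\big)=o(\varsigma\Theta+\varsigma^2).$$

*Quartic term.* Write $\hat z=\Sigma^{1/2}\eta$ with $\eta$ standard. The kernel of $F^{(4)}$ in the variables $\eta$ is the kernel for $\Sigma=I$, of norm at most $\varsigma$, with $\Sigma^{1/2}$ or its conjugate applied to each of its four indices. So $F^{(4)}$ is within $O(\|\Sigma-I\|\varsigma)=o(\varsigma)$ in $L^2$ of the same statistic computed from $\eta$.

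For white data, the moment expansion of Appendix B.C applies, and pairings now give products of traces $\operatorname{Tr}\mathcal W'^j$ with $j\ge2$. For $j\ge3$ these are $o(\|\mathcal W'\|_F^j)$, so only the Gaussian terms survive. The variance is $2M(M-1)\|\mathcal W'\|_F^2\sim\varsigma^2$.

Altogether,
$$\hat F=\zeta+\Theta/\varsigma+o_P\big(1+\sqrt{\Theta/\varsigma}\big),\qquad\zeta\Rightarrow\mathcal N(0,1).\tag{12}$$
Under $\mathcal H_0$ we have $\Theta=0$, which gives the level.

### C. The least favorable filter

The terms $m=m'$ omitted from $\Theta$ total at most $N^2\|w\|M(2b)^2=O(\varsigma Nb^2)=o(\varsigma)$. Let $p'_k=\|\tilde H_k\|_F^2/\tilde P$, shifted so as to live on $\{0,\dots,L'-1\}$. Using $\|X\|_F^2\ge|\operatorname{Tr}X|^2/K$ for $K\times K$ matrices, and then Jensen's inequality in $\nu$,
$$\sum_lw_l\|\tilde R_l\|_F^2=\iint|\hat p(\nu')|^2\,\|\tilde H(\nu)^*\tilde H(\nu+\nu')\|_F^2\,d\nu\,d\nu'\ge\frac{\tilde P^2}K\int|\hat p|^2|\hat p'|^2 .$$
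The vector $p$ minimizes $\int|\hat p|^4=\|w\|^2$. Differentiating in the direction of $p'$ gives $\int|\hat p|^2\operatorname{Re}(\overline{\hat p}\,\hat p')\ge\int|\hat p|^4$. By the Cauchy–Schwarz inequality, $\int|\hat p|^2|\hat p'|^2\ge\|w\|^2$.

Finally, let $f$ be the step density equal to $L'p_k$ on $[k/L',(k+1)/L')$. Its autocorrelation interpolates the values $L'w_l$ linearly, and has the same $L^2$ norm as $f*f$. By convexity, $\mu\le L'\|w\|^2$. Since $L'\sim L$,
$$\frac\Theta\varsigma\ge(1-o(1))\frac{NP^2\|w\|}{\sqrt2MK}-o(1)\ge(1-o(1))\sigma_*-o(1).$$
Together with (12), this shows that the power is at least $\Phi(\sigma_*-c_\alpha)-o(1)$, uniformly over $\mathcal F$. ∎
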